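\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,lmargin=3cm,rmargin=3cm,tmargin=2.5cm,bmargin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Reptile simplices and the fixed points of their tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Matou\v{s}ek and Safernov\'a conjectured that, for $d\ge3$, a $d$-simplex can be tiled by $k$ congruent simplices similar to it only if $k$ is a $d$-th power. We observe that a construction of Felikson and Tumarkin refutes this for $d=k=4$. We then use the fixed points of a tiling to restrict the exceptions. In particular, $k$ is a $p$-th power if $d$ is $p$ or $2p$ for an odd prime $p$, and we determine $k$ in all dimensions for face-to-face tilings with a single fixed vertex.
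\end{abstract}

Let $S$ be a simplex of dimension $d\ge2$. A \emph{self-tiling} $T$ of $S$ is a family of $k\ge2$ similarities $f_1,\dots,f_k$, all of the same ratio $1/\lambda$, whose images $f_i(S)$, the \emph{tiles}, cover $S$ and have disjoint interiors. Thus $\lambda^d=k$. If such a family exists, $S$ is a \emph{$k$-reptile}. The tiling is \emph{face-to-face} if any two tiles are disjoint or meet in a common face. The compositions of $n$ of the $f_i$ form the iterated self-tiling $T^n$.

For which $k$ and $d$ is there a $k$-reptile $d$-simplex?

In the plane, the answer is $k=a^2+b^2$ or $k=3a^2$, by Snover, Waiveris and Williams \cite{SWW}. The Hill simplices realize $k=m^d$ in every dimension. Motivated by a problem on packet marking, Matou\v{s}ek \cite{M} excluded $k=2$ for $d\ge3$. Matou\v{s}ek and Safernov\'a \cite{MS} showed that $k$ is a cube if $d=3$, and conjectured that $k$ is a $d$-th power for all $d\ge3$. Kyn\v{c}l and Pat\'akov\'a \cite{KP} showed that $k$ is a square if $d=4$, and asked whether it can fail to be a fourth power.

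It can, so the conjecture is false.

\begin{theorem}\label{example}
There is a four-dimensional simplex which is a $4m^4$-reptile for every $m\ge1$.
\end{theorem}

The dissection behind this is not new. Felikson and Tumarkin \cite[Section 4.1]{FT} found that the affine Weyl group $\widetilde F_4$ has reflection subgroups of index $4m^4$ whose fundamental simplex is similar to its own. Their paper is older than the conjecture, but the connection seems to have been overlooked: both \cite{MS} and \cite{KP} report that all known examples with $d\ge3$ have $k=m^d$. We verify the example in coordinates at the end of the paper.

The other three theorems are, to our knowledge, new, and say how much of the conjecture can be saved. They rest on an idea of Adiprasito \cite{A}: iterate the tiling, and compare tangent cones at the fixed point of a similarity. Borrowing a word from that paper, we call a vertex of $S$ a \emph{tip} of $T$ if it is fixed by a similarity of some $T^n$. It turns out that the tips control all angles of $S$.

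\begin{theorem}\label{rational}
If $S$ has a self-tiling whose tips have pairwise commensurable solid angles, then all dihedral angles of $S$ are rational multiples of $\pi$. If a $d$-simplex with such dihedral angles is a $k$-reptile, then $k^2$ is a $d$-th power; for odd $d$, so is $k$.
\end{theorem}

In infinitely many dimensions, the hypothesis on the tips can be removed.

\begin{theorem}\label{prime}
Let $p$ be an odd prime, and let $d=p$ or $d=2p$. If there is a $k$-reptile $d$-simplex, then $k$ is a $p$-th power.
\end{theorem}

For instance, $k$ is a cube in dimension $6$ and a fifth power in dimensions $5$ and $10$. For face-to-face tilings with one tip, we get a complete answer.

\begin{theorem}\label{crystal}
Suppose that $S$ has a face-to-face self-tiling with exactly one tip. Then the facets of $S$ are orthogonal to roots of an irreducible crystallographic root system. If such a simplex is a $k$-reptile, by any tiling, then for some integer $m$
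$$k=m^d,\qquad\text{or}\quad d=2\ \text{ and }\ k\in\{2m^2,3m^2\},\qquad\text{or}\quad d=4\ \text{ and }\ k=4m^4 .$$
All these values occur.
\end{theorem}

We do not determine all pairs $(k,d)$; what remains open is stated at the end.

Denote by $X$ the vertex set of $S$. For $x\in X$, let $F_x$ be the opposite facet, $V_x$ its volume and $n_x$ its inner unit normal. A \emph{ridge} is a face of dimension $d-2$. Put $G(x,y)=\langle n_x,n_y\rangle$, so that $G(x,y)=-\cos\theta(R)$ for the dihedral angle $\theta(R)$ at the ridge $R=F_x\cap F_y$. Up to a factor, $\sum V_xn_x=0$ is the only linear relation between the normals. Hence $V$ spans the kernel of $G$, and every permutation of $X$ which preserves $G$ preserves $V$.

For a nonempty face $F$ of $S$, let $\alpha(F)$ be the fraction of a small ball around a relative interior point $z$ of $F$ that lies in $S$. Thus $\alpha(S)=1$ and $\alpha(R)=\theta(R)/2\pi$. Let $g_1(S),\dots,g_s(S)$ be the tiles of $T^n$ containing $z$, and let $E_i$ be the face of $S$ for which $z$ is in the relative interior of $g_i(E_i)$. Then $g_i(E_i)\subset F$. Since the tangent cones of these tiles at $z$ tile that of $S$,
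\begin{equation}\label{add}
\alpha(F)=\alpha(E_1)+\dots+\alpha(E_s).
\end{equation}
We call a real function on the faces of $S$ \emph{additive} if it satisfies \eqref{add} for all $F$, $z$ and $n$.

\section*{Iterating a tiling}

In this section we first reduce all additive functions to their values at the tips. Then we compare different tips when $\lambda$ is irrational.

For faces $F,F'$ of the same dimension, write $F\to F'$ if $f_i(F')\subset F$ for some $i$. At least one arrow leaves every face, and the arrows of $T^n$ are the paths of length $n$. By \eqref{add}, an arrow gives $\alpha(F')\le\alpha(F)$, with equality exactly if no other tile meets the relative interior of $f_i(F')$. A \emph{final class} is a strongly connected set of faces which no arrow leaves, and its members are called \emph{final}. Every face has a path to a final face, and $\alpha$ is constant on each final class. Final faces play the part of the indivisible angles of \cite{MS,KP}.

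The next lemma is the tangent cone argument of \cite{A}; see also \cite{PZ} for self-affine tilings.

\begin{Lemma}\label{tips}
The tips are the final vertices. A tip $a$ lies in only one tile $f_i(S)$, and $a=f_i(a^+)$ for a tip $a^+$. The map $a\mapsto a^+$ permutes the tips, the tangent cones at $a$ and $a^+$ are congruent, and $V_a=V_{a^+}$. There is a bijection
$$\varphi_a:X\setminus\{a\}\to X\setminus\{a^+\}$$
which preserves $G$ and satisfies $F_x\to F_{\varphi_a(x)}$.
\end{Lemma}

\begin{proof}
A vertex is a tip exactly if it lies on a cycle of arrows. Along a cycle $\alpha$ is constant, so each of its vertices lies in only one tile and emits only one arrow. The cycle is therefore a final class. Conversely, every final vertex lies on a cycle.

As $f_i(S)$ is the only tile at $a$, the map $f_i$ takes the tangent cone at $a^+$ onto the tangent cone at $a$. Define $\varphi_a$ by $f_i(F_{\varphi_a(x)})\subset F_x$.

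Let $h_x=d\vol(S)/V_x$ be the heights of $S$, and let $G_a$ be the restriction of $G$ to $X\setminus\{a\}$. Using the signed distances from the facets through $a$ as coordinates, we find
$$d!\,\vol(S)\sqrt{\det G_a}=\prod_{x\ne a}h_x .$$
Since $\det G_a=\det G_{a^+}$, it follows that $h_a=h_{a^+}$.
\end{proof}

\begin{Lemma}\label{sum}
For every face $F$ of $S$, including $S$ itself, there is a nonempty list $a_1,\dots,a_N$ of tips, possibly with repetitions, such that $\beta(F)=\beta(a_1)+\dots+\beta(a_N)$ for every additive function $\beta$.
\end{Lemma}

\begin{proof}
We use induction on $j=\dim F$.

Suppose first that $F$ is final. If $j=0$, it is a tip. If $j\ge1$, take $n$ so large that some tile of $T^n$ has a $j$-face in the relative interior of $F$, and let $z$ be a vertex of this face. If one of the faces $E_i$ in \eqref{add} had dimension $j$, it would lie in the class of $F$ and satisfy $\alpha(E_i)=\alpha(F)$. Its tile would then be the only one at $z$. But some tile has a vertex at $z$. So all $E_i$ have dimension less than $j$, and the induction hypothesis applies.

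For the remaining $j$-faces we use a second induction, on $\alpha(F)$. Choose a final $j$-face $F'$ and a similarity $g$ of some $T^n$ with $g(F')\subset F$. Choose $z\in g(F')$ outside all faces of dimension less than $j$ of the tiles of $T^n$. Then all $E_i$ have dimension $j$. Either $F'$ is the only one of them, or each of them satisfies $\alpha(E_i)<\alpha(F)$. In both cases we are done.
\end{proof}

Now we turn to irrational ratios. We identify a facet with the opposite vertex, so that a final class of facets is a subset of $X$. The following lemma refines the eigenvalue argument of \cite{MS}.

\begin{Lemma}\label{types}
Suppose that $\lambda$ is irrational and $\lambda^p\in\Z$ for a prime $p$. Let $\F\subset X$ be a final class of facets. Then the elements of $\F$ can be given \emph{types} in $\Z/p$ such that:
\begin{enumerate}
\item[(i)] Every arrow raises the type by one, and facets of different types have different volumes.
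\item[(ii)] For each tip $a$, the map $\varphi_a$ takes $\F\setminus\{a\}$ onto $\F\setminus\{a^+\}$.
\item[(iii)] For some $n\ge1$, one of two cases occurs. Either $\F$ contains no tip, and every type has $n$ elements. Or $\F$ contains all tips, they have type $0$, this type has $n+1$ elements, and every other type has $n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $x,y\in\F$, let $M_{xy}$ be the number of $i$ with $f_i(F_y)\subset F_x$. The matrix $M$ is nonnegative, integral and irreducible. Since $F_x$ is tiled by facets of tiles, the positive vector $V|_\F$ is an eigenvector with eigenvalue $\mu=\lambda^{d-1}=k/\lambda$. The minimal polynomial of $\mu$ is $t^p-\mu^p$, so $\zeta\mu$ is an eigenvalue as well, where $\zeta=e^{2\pi i/p}$. By the Perron--Frobenius theorem, both eigenvalues are simple and $p$ divides the length of every cycle in $\F$. So there is a function $\tau:\F\to\Z/p$ which increases by one along arrows.

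Scale $V|_\F$ so that its entries lie in $\Q(\mu)$, and apply the embedding $\mu\mapsto\zeta\mu$. The result is an eigenvector for $\zeta\mu$, hence a multiple of the eigenvector $(\zeta^{\tau(x)}V_x)_{x\in\F}$. Thus $V_x=V_y$ implies $\tau(x)=\tau(y)$. This proves (i).

The map $\varphi_a$ takes $\F\setminus\{a\}$ injectively into $\F\setminus\{a^+\}$. Going around the cycle of $a$, we see that it is onto, which is (ii), and that $a\in\F$ if and only if $a^+\in\F$. In that case $a$ and $a^+$ have the same type, because $V_a=V_{a^+}$. As $\varphi_a$ raises types by one, all types have the same number of elements in $\F\setminus\{a\}$. This holds for every tip $a$, and (iii) follows after shifting $\tau$.
\end{proof}

So a tip with $a^+=a$ has a symmetric tangent cone, and by (i) the symmetry does not extend to $S$. If $X$ is small, two such partial symmetries force a true one.

\begin{Lemma}\label{twins}
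Let $p$ be an odd prime, $|X|\le2p+1$, and let $a\ne a'$ be vertices. Let $\varphi$ and $\varphi'$ be permutations of $X\setminus\{a\}$ and $X\setminus\{a'\}$ which preserve $G$ and have order $p$. Suppose that a set $W\subset X$ containing $a$ and $a'$ carries types $\tau:W\to\Z/p$ with $\tau(a)=\tau(a')=0$, and that $\varphi$ and $\varphi'$ permute $W\setminus\{a\}$ and $W\setminus\{a'\}$, raising types by one. Then $G(a,x)=G(a',x)$ for all $x\ne a,a'$.
\end{Lemma}

\begin{proof}
The set $W$ has $p+1$ or $2p+1$ elements.

\emph{First case:} $W=\{a,a',b_1,\dots,b_{p-1}\}$, where $b_t$ has type $t$. Choosing $s\ne0,-t$, we get
$$G(a',b_t)=G(b_s,b_{s+t})=G(a,b_t).$$
The set $Z=X\setminus W$ has at most $p$ elements, so each of $\varphi,\varphi'$ acts on it trivially or as a $p$-cycle. If $\varphi$ acts trivially, then $G(a',z)=G(b_1,z)=G(b_2,z)$ for all $z\in Z$, and hence
$$G(a,z)=G(b_1,\varphi'z)=G(b_2,\varphi'z)=G(b_1,z)=G(a',z).$$
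The same argument applies if $\varphi'$ acts trivially. Otherwise put $c(z)=\sum_tG(b_t,z)$. The function $G(a',z)+c(z)$ is $\varphi$-invariant and the function $G(a,z)+c(z)$ is $\varphi'$-invariant, so both are constant on $Z$. The constants agree, because
$$\sum_{z\in Z}G(a',z)=\sum_{z\in Z}G(b_1,z)=\sum_{z\in Z}G(a,z).$$

\emph{Second case:} $W=X$. Let $y$ be the third vertex of type $0$. Both $G(a,y)$ and $G(a',y)$ equal the value of $G$ on the two vertices of type $1$.

Let $\eta$ be $1$ on the $\varphi$-orbit of $a'$ and $-1$ on that of $y$. Let $\eta'$ be $1$ on the $\varphi'$-orbit of $a$ and $-1$ on that of $y$. On the two vertices of type $s\ne0$ we have $\eta'=\e_s\eta$ for a sign $\e_s$. Fix $t\ne0$. By invariance, there are constants such that for all $u,v$ with $\tau(v)=\tau(u)+t$,
\begin{align*}
G(u,v)&=A+B\eta(u)+C\eta(v)+D\eta(u)\eta(v)&&\text{if }u,v\ne a,\\
G(u,v)&=A'+B'\eta'(u)+C'\eta'(v)+D'\eta'(u)\eta'(v)&&\text{if }u,v\ne a'.
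\end{align*}
We compare the two expressions in three situations. For $\tau(u)=t$, which is allowed because $2t\ne0$, we get
$$A'=A,\qquad C'=\e_{2t}C,\qquad D'=\e_t\e_{2t}D .$$
For $v=y$ we then get $C'=C$, and for $u=y$ we get $C-D=\e_t(C'-D')$.

Suppose that $C\ne0$ and $\e_t=-1$. Then $\e_{2t}=1$ and $D'=-D$, so the last equation reads $C-D=-C-D$, which is absurd. Hence $\e_tC'=C$, and every $v$ of type $t$ satisfies
$$G(a,v)+G(y,v)=2A'+2\e_tC'\eta(v)=2A+2C\eta(v)=G(a',v)+G(y,v).\qedhere$$
\end{proof}

\begin{Prop}\label{congruent}
Let $p$ be an odd prime and $d\le2p$. If $\lambda$ is irrational and $\lambda^p\in\Z$, then all tips have congruent tangent cones.
\end{Prop}

\begin{proof}
The map $(a,x)\mapsto(a^+,\varphi_a(x))$ permutes the pairs consisting of a tip and another vertex. Replacing $T$ by $T^m$ replaces this permutation by its $m$-th power and does not change the tips. If $p\nmid m$, it also preserves the hypothesis on $\lambda$. So we may assume that the order of the permutation is a power of $p$. As $|X|<p^2$, the cycles of $a\mapsto a^+$ have length $1$ or $p$. Call a tip \emph{fixed} if $a^+=a$; then $\varphi_a$ has order $p$.

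Tips in one cycle have congruent cones by Lemma \ref{tips}. Vertices which satisfy the conclusion of Lemma \ref{twins} have congruent cones too, since exchanging them preserves $G$. Let $\F$ be a final class of facets, with types as in Lemma \ref{types}.

If $\F$ contains the tips, there are at most three of them. So they form one cycle, or they are all fixed. In the second case Lemma \ref{twins} applies to any two of them, with $W=\F$.

If $\F$ contains no tip, it has $p$ or $2p$ elements. In the second case there is only one tip, so let $|\F|=p$. Put $N=X\setminus\F$; then $|N|\le p+1$. Every $\varphi_a$ acts on $\F$ as the same $p$-cycle $\rho$. For $u\in N$, let $r_u$ be the row $(G(u,x))_{x\in\F}$, and write $\rho r$ for the cyclic shift of a row $r$, so that $r_{\varphi_a(u)}=\rho r_u$. A nonconstant row has $p$ different shifts. In the free abelian group on rows, the element $\Sigma=\sum_{u\in N}[r_u]$ therefore satisfies
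\begin{equation}\label{rows}
\Sigma-\rho\Sigma=[r_{b^+}]-[\rho r_b]\qquad\text{for every tip }b .
\end{equation}
If no tip is fixed, the tips form one cycle. So let $a$ be a fixed tip, and let $a'$ be any other tip.

Suppose that $r_a$ is not constant. Comparing \eqref{rows} for $b=a$ and $b=a'$ gives $r_{a'}=r_{(a')^+}=r_a$. The $\varphi_a$-orbit of $a'$ has $p$ different rows, so it is all of $N\setminus\{a\}$. Hence only $a$ and $a'$ have the row $r_a$, and $a'$ is fixed. Now Lemma \ref{twins} applies with $W=N$ and the types defined by $r_u=\rho^{\tau(u)}r_a$.

Suppose that $r_a$ is constant. Some row is not, since otherwise $\rho$, extended by the identity on $N$, would preserve $G$, contrary to Lemma \ref{types}(i). So $\varphi_a$ is a $p$-cycle on $N\setminus\{a\}$, all rows are different, and $\Sigma=\rho\Sigma$. Extend $\varphi_a$ to a permutation $\psi$ of $X$ by $\psi(a)=a$. Since rows determine vertices, $\varphi_b$ is a restriction of $\psi$ for every tip $b$, and \eqref{rows} gives $b^+=\psi(b)$. Thus $a$, $a'$ and $\psi(a')$ are three different tips. Every pair of vertices avoids one of them, so $\psi$ preserves $G$. This again contradicts Lemma \ref{types}(i).
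\end{proof}

\section*{Conclusion of proof}

\begin{proof}[Proof of Theorem \ref{rational}]
By Lemma \ref{sum}, all $\alpha(F)$ are sums of the solid angles at the tips. So they are commensurable with $\alpha(S)=1$, and the dihedral angles are rational multiples of $\pi$.

Now let $S$ have such dihedral angles, and consider any self-tiling of $S$. The field $K$ generated by the entries of $G$ is a real subfield of a cyclotomic field, so it is a Galois extension of $\Q$. It contains the ratios $V_x/V_y$, because $V$ spans the kernel of $G$. Every facet is tiled by facets of tiles, so
\begin{equation}\label{facet}
\lambda^{d-1}V_x=\sum_y m_{xy}V_y\qquad\text{with integers }m_{xy}\ge0 .
\end{equation}
Hence $\lambda=k/\lambda^{d-1}$ lies in $K$. Its conjugates are real roots of $t^d-k$, so they equal $\pm\lambda$. The algebraic integer $\lambda^2$ is therefore an integer, and $k^2=(\lambda^2)^d$.
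\end{proof}

\begin{proof}[Proof of Theorem \ref{prime}]
The tiles of $T^2$ have ratio $1/\lambda^2$, and $(\lambda^2)^p$ is $k$ or $k^2$. Suppose that $\lambda^2$ is irrational. By Proposition \ref{congruent}, all tips of $T^2$ have the same solid angle, and the proof of Theorem \ref{rational} gives $\lambda^2\in\Z$, a contradiction. So $\lambda^2$ is an integer, and $k$ is a $p$-th power.
\end{proof}

For Theorem \ref{crystal} we combine Lemma \ref{sum} with a local form of the Dehn invariant and with the conjugate tilings of Laczkovich \cite{L}. Let $T$ be face-to-face, and let $\Delta$ be a ridge of a tile. Call a real function $H$ on the ridges of $S$ \emph{balanced} if, for all such $\Delta$,
$$\sum_{(i,R):\ f_i(R)=\Delta}H(R)=\begin{cases}H(R_0)&\text{if $\Delta$ lies in a ridge $R_0$ of $S$,}\\0&\text{otherwise.}\end{cases}$$

\begin{Lemma}\label{balanced}
If $T$ is face-to-face and has only one tip, then every balanced function vanishes.
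\end{Lemma}

\begin{proof}
For a similarity $g$, let $\nu_g$ be the signed measure which is $H(R)$ times $(d-2)$-dimensional volume on each ridge $g(R)$. Being balanced means that $\nu_{\rm id}=\sum_{g\in T}\nu_g$. By iteration, the same holds with $T^n$ in place of $T$. Let $\beta(F)$ be the $(d-2)$-dimensional density of $\nu_{\rm id}$ at a relative interior point of $F$. Then $\beta$ is additive, $\beta(S)=0$, and $\beta(R)=H(R)$ for ridges $R$. By Lemma \ref{sum}, each $\beta(F)$ is a positive integer multiple of the value at the tip. Taking $F=S$, we see that this value is $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crystal}]
Let $T$ be the given tiling and $a$ its tip. By Theorem \ref{rational}, the dihedral angles are rational multiples of $\pi$. Let $K$ be the field from its proof.

\emph{The tiling is defined over $K$.} Put $a$ at the origin and scale $S$ so that $h_a=1$. The $K$-span $U$ of the normals $n_x$, $x\ne a$, contains $n_a$ and the vertices of $S$. The similarity which fixes $a$ is $1/\lambda$ times an orthogonal map permuting these normals, so it preserves $U$. Suppose that $f_i$ preserves $U$ and that $f_j(S)$ shares a facet with $f_i(S)$. Then $f_j$ maps $d$ vertices of $S$ into $U$, and its linear part maps the normal of their facet into $U$. So $f_j$ preserves $U$. As the tiles are connected through common facets, every $f_i$ preserves $U$.

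\emph{Conjugating the tiling.} Let $\sigma$ be an automorphism of $K$. Identify $U$ with $K^d$, and apply $\sigma$ to all coordinates and to the matrix of the scalar product. We obtain a simplex $S'\subset\R^d$, vectors $n_x'$, a nondegenerate symmetric form, and affine maps $f_i'$ which multiply this form by $\sigma(\lambda)^{-2}>0$.

Let $L$ be the affine map from $S$ to $S'$ taking each vertex to its conjugate. Since $T$ is face-to-face, the maps $f_i'Lf_i^{-1}$ fit together to a continuous map $\Psi:S\to\R^d$. The determinant $\pm1/k$ of $f_i$ is rational, so $\Psi$ has Jacobian $\det L$ on every tile. Moreover, $\Psi$ maps each face of $S$ into the affine hull of the corresponding face of $S'$. During the linear homotopy from $\Psi$ to $L$, the boundary of $S$ thus stays in the facet hyperplanes of $S'$. Comparing degrees, we find that a generic point has one preimage under $\Psi$ if it lies in $S'$, and none otherwise. So the simplices $f_i'(S')$ tile $S'$.

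The new form may be indefinite. But for $x\ne y$ we have $|\sigma(G(x,y))|<1$, since this number is again the absolute value of the cosine of an angle in $(0,\pi)$. So the form is positive definite on the plane spanned by $n_x'$ and $n_y'$, which is the orthogonal complement of the corresponding ridge. Hence $S'$ has dihedral angles $\theta'(R)\in(0,\pi)$, and the $f_i'$ preserve them. Choosing signs $\delta_x$ such that $\delta_xn_x'$ points inwards, we have
$$\cos\theta'(F_x\cap F_y)=\delta_x\delta_y\,\sigma\bigl(\cos\theta(F_x\cap F_y)\bigr).$$

Consider the tiles around a ridge $\Delta$ of $T$, and project their conjugates along $\Psi(\Delta)$. We get wedges which do not overlap, and consecutive wedges share a side. If the relative interior of $\Delta$ lies in the interior of $S$, the wedges close up and their angles add up to $2\pi$. If it lies in the relative interior of a facet, they fill a half-plane. If it lies in a ridge $R_0$, they fill a wedge of angle $\theta'(R_0)$. The angles $\theta$ satisfy the same relations, so $\theta'-\theta$ is balanced. By Lemma \ref{balanced}, $\theta'=\theta$, that is,
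$$\sigma(G(x,y))=\delta_x\delta_yG(x,y).$$

\emph{The root system.} We follow Vinberg's method of cyclic products \cite{V}. Put $c_{xy}=2G(x,y)$; these are algebraic integers. Every product $c_{x_1x_2}c_{x_2x_3}\cdots c_{x_mx_1}$ is fixed by all $\sigma$, so it is an integer. Let $\Lambda$ be the group generated by $n_a$ and all vectors $c_{ax_1}c_{x_1x_2}\cdots c_{x_{m-1}x_m}n_{x_m}$. It is invariant under the linear reflections along the $n_x$, and $2\langle u,v\rangle\in\Z$ for $u,v\in\Lambda$.

The graph of nonzero entries of $G$ is connected, because the kernel of $G$ is spanned by one positive vector. So $\Lambda$ spans $\R^d$ and is a lattice. The reflections along the $n_x$ thus generate a finite irreducible group preserving a lattice. Such a group is the Weyl group of an irreducible crystallographic root system, and its reflections are those along roots \cite[Ch.~VI, \S2.5]{B}.

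\emph{The values of $k$.} Let $\gamma_x$ be a root parallel to $n_x$, and consider any self-tiling of $S$ for which $\lambda$ is not an integer. The linear relation between the $\gamma_x$ has rational coefficients. So, up to a common factor, $V_x$ is a rational multiple of $|\gamma_x|$. By \eqref{facet}, there must be two root lengths. Their ratio is $\sqrt q$ with $q\in\{2,3\}$, and $\lambda\in\Q(\sqrt q)$. Since $\lambda^2\in\Z$, we have $\lambda=m\sqrt q$, and $d$ is even. For $G_2$ and $F_4$, this gives $k=3m^2$ and $k=4m^4$.

There remain $B_d$ and $C_d$, where $q=2$. As $\lambda^{d-1}$ is a rational multiple of $\sqrt2$ and the $m_{xy}$ are nonnegative, every arrow between facets changes the root length. For a tip $b$, the bijection $\varphi_b$ therefore exchanges the two lengths, and each length occurs at least $d/2$ times among the $\gamma_x$.

The roots of one length have one nonzero coordinate, and the others have two. Let $t$ of the $\gamma_x$ be of the first kind. The $\gamma_x$ span $\R^d$ and satisfy a relation without zero coefficients, so each coordinate is nonzero in at least two of them. Thus $2(d+1)-t\ge2d$, and $d/2\le t\le2$. This leaves $d=2$, $k=2m^2$ and $d=4$, $k=4m^4$.

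That all listed values occur is shown below.
\end{proof}

\subsection*{Sharpness of results}

Lemma \ref{types} tells us where to look for an irrational ratio: at a vertex whose tangent cone has a symmetry that the simplex lacks. The Weyl chamber of $F_4$ is such a cone.

\begin{proof}[Proof of Theorem \ref{example}]
Let $S$ be the simplex with vertices
$$o=0,\quad v_1=(\tfrac12,\tfrac12,0,0),\quad v_2=(\tfrac23,\tfrac13,\tfrac13,0),\quad v_3=(\tfrac34,\tfrac14,\tfrac14,\tfrac14),\quad v_4=(1,0,0,0).$$
The map $J(x)=(x_1+x_2,\,x_1-x_2,\,x_3+x_4,\,x_3-x_4)$ is a similarity of ratio $\sqrt2$. It fixes $o$, and $J^2$ is a homothety. The vertices of $J(S)$ are $o$, $v_4$ and
$$w_1=2v_1=(1,1,0,0),\quad w_2=\tfrac32v_2=(1,\tfrac12,\tfrac12,0),\quad w_3=\tfrac43v_3=(1,\tfrac13,\tfrac13,\tfrac13).$$
Reflect $S$ successively in the hyperplanes $x_1+x_2=1$, $x_1+x_3=1$ and $x_1+x_4=1$. Each reflection moves one vertex, and we obtain
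$$\conv\{w_1,v_1,v_2,v_3,v_4\},\quad\conv\{w_1,w_2,v_2,v_3,v_4\},\quad\conv\{w_1,w_2,w_3,v_3,v_4\}.$$
These three simplices and $S$ lie in $J(S)$, where $x_2\ge x_3\ge x_4$. The three hyperplanes therefore cut $J(S)$ into four consecutive regions, and inspection of the vertices shows that each region contains one of the four simplices. Since $\vol J(S)=4\vol S$, they tile $J(S)$.

Finally, $S$ is given by $x_2\ge x_3\ge x_4\ge0$, $x_1\ge x_2+x_3+x_4$ and $x_1+x_2\le1$, so it is the fundamental alcove of $F_4$ \cite[Plate VIII]{B}. The simplex $mS$ is bounded by mirrors of the affine Weyl group, and hence is a union of $m^4$ alcoves. So $S$ is a $4m^4$-reptile.
\end{proof}

These four tiles are an instance of the dissection of a path-simplex described in \cite{BKK}. The example shows that $k^2$ cannot be replaced by $k$ in Theorem \ref{rational}. By the theorem of \cite{KP}, it also shows that $4$ is the least possible $k$ in dimension four.

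The hypothesis of Theorem \ref{crystal} holds for every fundamental alcove $S$. Choose $m\ge2$ such that all vertices of $mS$ lie in the orbit of the origin under the affine Weyl group. Use the similarities $\frac1m w$, where $w$ runs through the group elements with $w(S)\subset mS$. An orbit meets $S$ only once, so every arrow between vertices ends at the origin, which is the only tip. Any alcove realizes $k=m^d$. The right triangles with smallest angle $\pi/4$ and $\pi/6$ realize $2m^2$ and $3m^2$, and the simplex above realizes $4m^4$.

Some assumption on the tips is needed for the first part of Theorem \ref{rational}, since a generic Hill simplex has dihedral angles that are not rational multiples of $\pi$. We have not been able to decide whether the restrictions on $k$ need it when $d\ge3$. In particular, it remains open whether $k^2$ is always a $d$-th power, and whether $m^4$ and $4m^4$ are the only values in dimension four.

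\begin{thebibliography}{99}
\bibitem{A} K. Adiprasito, \emph{Characterization of polytopes via tilings with similar pieces}, Discrete Comput. Geom. 47 (2012).
\bibitem{B} N. Bourbaki, \emph{Lie Groups and Lie Algebras, Chapters 4--6}, Springer, 2002.
\bibitem{BKK} J. Brandts, S. Korotov, M. K\v{r}\'{\i}\v{z}ek, \emph{Dissection of the path-simplex in $\R^n$ into $n$ path-subsimplices}, Linear Algebra Appl. 421 (2007).
\bibitem{FT} A. Felikson, P. Tumarkin, \emph{Reflection subgroups of Euclidean reflection groups}, Sb. Math. 196 (2005); arXiv:math/0402403.
\bibitem{KP} J. Kyn\v{c}l, Z. Pat\'akov\'a, \emph{On the nonexistence of $k$-reptile simplices in $\R^3$ and $\R^4$}, Electron. J. Combin. 24(3) (2017), P3.1.
\bibitem{L} M. Laczkovich, \emph{Tilings of polygons with similar triangles}, Combinatorica 10 (1990).
\bibitem{M} J. Matou\v{s}ek, \emph{Nonexistence of 2-reptile simplices}, Lecture Notes in Comput. Sci. 3742, Springer, 2005.
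\bibitem{MS} J. Matou\v{s}ek, Z. Safernov\'a, \emph{On the nonexistence of $k$-reptile tetrahedra}, Discrete Comput. Geom. 46 (2011); arXiv:1006.1807.
\bibitem{PZ} V. Yu. Protasov, T. Zaitseva, \emph{Tiling of polyhedral sets}, arXiv:2107.00518.
\bibitem{SWW} S. L. Snover, C. Waiveris, J. K. Williams, \emph{Rep-tiling for triangles}, Discrete Math. 91 (1991).
\bibitem{V} E. B. Vinberg, \emph{Discrete groups generated by reflections in Loba\v{c}evski\u{\i} spaces}, Math. USSR-Sb. 1 (1967).
\end{thebibliography}

\end{document}
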